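# Multiplicity-free restrictions to irreducible simple subgroups of classical groups in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a classical algebraic group in characteristic $p>0$, and let $X$ be a simple subgroup, of any type and rank, for which the natural module $W$ is irreducible and $p$-restricted. We study the irreducible $Y$-modules having no repeated composition factor for $X$. When $\dim W>132$ and $p>\dim W+20$, we show that the $p$-restricted ones all come from characteristic zero, and we determine which characteristic zero examples survive reduction modulo $p$. For $X$ of type $A$ this gives an explicit classification. A similar theorem holds when $p$ is small compared with $\dim W$, under a congruence condition which cannot be omitted.

## 1. Introduction

Let $k$ and $K$ be algebraically closed fields of characteristic $p>0$ and $0$ respectively. A module is *multiplicity-free*, or MF, if its composition factors are pairwise non-isomorphic. Liebeck, Seitz and Testerman began the classification of the triples $(X,Y,V)$ in which $X<Y$ are simple algebraic groups, $V$ is an irreducible $Y$-module and $V\downarrow X$ is MF. Over $K$, they settled the case of irreducible $A_1$-subgroups in [11]. In [12, 13] they settled the case where $X$ has type $A_\ell$ and is irreducible on the natural module of a classical group $Y$.

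Rizzoli and Testerman [17] proposed the same problem over $k$ as a long-term goal. They solved it for a principal $A_1$-subgroup, which exists when $p$ is at least the Coxeter number of $Y$. The related problem for tensor products was solved for $\mathrm{SL}_3$ and $\mathrm{Sp}_4$ by Gruber and Mancini [5]. A basic obstacle in higher rank is that the characters of the irreducible $Y$-modules are not explicitly known. Here we treat subgroups $X$ of every type and rank, by a method which does not need these characters.

We fix some notation. Let $X$ be a simply connected simple group of rank $\ell$ over $k$, with fundamental weights $\omega_i$. Let $W=L_X(\delta)$ be a non-trivial $p$-restricted irreducible module, and put $n=\dim W$. If $X$ is classical we write $E$ for its natural module, and we assume $W\ne E,E^*$. Let $Y$ be $\mathrm{SL}(W)$, or $\mathrm{Sp}(W)$ or $\mathrm{Spin}(W)$ if $X$ preserves a form of that kind. The fundamental weights of $Y$ are denoted by $\lambda_i$, and its highest root by $\theta$.

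If the Weyl module $\Delta_X(\delta)$ is irreducible, then $X\to Y$ is the reduction of a homomorphism $X_K\to Y_K$. For the irreducible $Y_K$-module of highest weight $\lambda$ we then write
$$\Delta_K(\lambda)\downarrow X_K=\Delta_K(\nu_1)\oplus\dots\oplus\Delta_K(\nu_s).$$

**Theorem 1.** *There are absolute constants $n_0,c_0$ with the following property. Let $\lambda$ be $p$-restricted, and assume one of the following.*

(a) *$n>132$ and $p>n+20$. (Here $\Delta_X(\delta)$ is automatically irreducible.)*

(b) *$n\ge n_0$, the module $\Delta_X(\delta)$ is irreducible, and $p$ divides no integer in $[n-c_0,n+c_0]$.*

*Then $L_Y(\lambda)\downarrow X$ is MF if and only if $\bigoplus_j\Delta_X(\nu_j)$ is MF. In that event $\Delta_Y(\lambda)$ is irreducible and $\Delta_K(\lambda)\downarrow X_K$ is MF.*

*In case* (a), *$L_Y(\lambda)\downarrow X$ is MF if and only if $\Delta_K(\lambda)\downarrow X_K$ is MF and every $\Delta_X(\nu_j)$ is irreducible.*

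The bound on $p$ in (a) differs from the Coxeter number of $Y$ by a bounded amount. Case (b) applies to a fixed large prime and groups of unbounded rank.

**Corollary 2.** *Assume* (a), *with $X=A_\ell$, $\ell\geq2$, and $\lambda$ $p$-restricted. The pairs $(\delta,\lambda)$ for which $L_Y(\lambda)\downarrow X$ is MF are exactly the characteristic zero pairs of* [12, 13], *subject to the following conditions (up to duals).*

(i) *If $(\delta,\lambda)=(2\omega_1,a\lambda_1)$, then $2a<p$.*

(ii) *If $(\delta,\lambda)=(\omega_2,a\lambda_1)$, then $a\le p-\lfloor(\ell+1)/2\rfloor$.*

**Corollary 3.** *Assume* (a), *and let $\lambda=\sum p^i\lambda^{(i)}$ with each $\lambda^{(i)}$ $p$-restricted. Then $L_Y(\lambda)\downarrow X$ is MF if and only if every $L_Y(\lambda^{(i)})\downarrow X$ is MF.*

Theorem 1 rests on a result which needs neither a lift of $W$ nor a relation between $p$ and $n$. For a weight $\mu=\sum\mu_i\varepsilon_i$ of a classical group, put $\deg\mu=\sum|\mu_i|$. In type $A$ we minimise this over all ways of writing $\mu$.

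**Theorem 4.** *Suppose that $p\ge13$, $n>132$, $\lambda$ is $p$-restricted and $L_Y(\lambda)\downarrow X$ is MF.*

(i) *Either $\langle\lambda,\theta^\vee\rangle\le10$, or up to duals $X=A_\ell$, $\delta\in\{2\omega_1,\omega_2\}$ and $\lambda=a\lambda_1$.*

(ii) *Suppose also that $p\geq 23$. If some coefficient of $\delta$ is at least $300$, or if $\ell\ge24$ and $\deg\delta\ge4$, then $\deg\lambda\le10$.*

We have not optimised the constants, but both kinds of hypothesis in Theorem 1 are needed. Remark 7.1 gives MF triples which do not come from characteristic zero, for $n=15$ and every $p\ge19$, and for $(n,p)=(276,281)$. We do not classify the triples outside the range of Theorem 1.

A few words on the proof are in order. If $V\downarrow X$ is MF, then the $X$-invariants in the enveloping algebra of $Y$ act commutatively on $V$. In characteristic zero, the link between multiplicities and Poisson commutativity goes back to Guillemin and Sternberg [6]. Versions for infinite-dimensional modules are due to Penkov and Serganova [14], Petukhov [15] and Kitagawa [9]. We make this link quantitative in characteristic $p$. We construct one Poisson bracket of invariants, of degree $11$, and show that it is almost always non-zero at some long root element. This forces $e_\theta^{11}V=0$. The modules $S^2E$ and $\wedge^2E$ need a second invariant, together with a parabolic argument in the manner of [18, 12]. The final use of tilting modules follows [17].

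## 2. Preliminary lemmas

In Sections 2–6 we assume that $p\ge13$, $n>132$, $\lambda=\sum l_i\varepsilon_i$ is $p$-restricted, and $V=L_Y(\lambda)$ is MF for $X$.

If $\ell=1$, then $p\geq n$ and $X$ is principal in $Y$. By [17, Theorem 1 and Table 1], $\deg\lambda\le2$ and all weights of $V\downarrow X$ are less than $p$. All our statements then follow from [17]. So we assume $\ell\ge2$.

Let $T$ be a maximal torus of $X$ and $\Phi$ the root system, and put $c(\delta)=\max_{\alpha\in\Phi}\langle\delta,\alpha^\vee\rangle$. By Premet's theorem [16], $W$ has the same set of weights as $\Delta_X(\delta)$. Standard facts on representations can be found in [8].

Let $\mathfrak y$ be $\mathfrak{gl}(W)$, $\mathfrak{sp}(W)$ or $\mathfrak{so}(W)$, according to $Y$. Let $U$ be its enveloping algebra and $J\subset U$ the annihilator of $V$. The ideal $J$ is $Y$-stable, and $V$ is irreducible for $\mathfrak y$ by Curtis's theorem. The trace form identifies $S(\mathfrak y)$ with $k[\mathfrak y]$.

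**Lemma 2.1.** *The endomorphism algebra of an MF module is a product of copies of $k$.*

*Proof.* A non-zero endomorphism of square zero would give a repeated composition factor. So the algebra has no non-zero nilpotent elements. ∎

A *block* of $\mathfrak{gl}(W)$ is a subspace $A\otimes B$, where $A\subset W$, $B\subset W^*$ and $B(A)=0$. A block of $\mathfrak{sp}(W)$ or $\mathfrak{so}(W)$ is a subspace $S^2A$ or $\wedge^2A$ respectively, with $A$ totally singular. The polynomial functions on a block form the algebra $S(\mathfrak n)\subset U$, where $\mathfrak n$ is an opposite block, an abelian subalgebra. The one-dimensional blocks are the conjugates of $ke_\theta$.

**Lemma 2.2.** *Let $u\in J$ have filtration degree at most $d$, with symbol $H\in S^d(\mathfrak y)$. Then the restriction of $H$ to a block, regarded as an element of $S^d(\mathfrak n)$, lies in $J$. So do its weight components.*

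*Proof.* There is a cocharacter whose weights on $\mathfrak y$ lie in $[-2,2]$ and whose $2$-weight space is $\mathfrak n$. The restriction of $H$ is the component of $u$ of weight $2d$. ∎

Put $\beta_j=\varepsilon_j-\varepsilon_{n+1-j}$ if $Y=\mathrm{SL}(W)$, and $\beta_j=\varepsilon_{2j-1}+\varepsilon_{2j}$ otherwise. Let $e_j=e_{\beta_j}$.

**Lemma 2.3.** (i) *We have $e_\theta^{11}\in J$ if and only if $\langle\lambda,\theta^\vee\rangle\le10$.*

(ii) *Suppose that $\langle\lambda,\theta^\vee\rangle\le10$, $p>20$, $2\le N<n/5$ and $\deg\lambda\ge N$. Then $e_1\cdots e_N\notin J$. If moreover $\langle\lambda,\beta_1^\vee\rangle\ge2$, then some monomial of degree $N$ in $e_1,\dots,e_N$ divisible by $e_1^2$ lies outside $J$.*

*Proof.* (i) Put $e=e_\theta$ and suppose $e^{11}\in J$. Then the divided powers $e^{(11)}$ and $e^{(12)}$ vanish on $V$. Since $(\operatorname{ad}e)^3=0$, if $e^{(j-2)}$ and $e^{(j-1)}$ vanish on $V$, then $e^{(j)}$ commutes with $\mathfrak y$ on $V$. It is then a nilpotent scalar, hence zero. Thus $e^{(j)}V=0$ for all $j\ge11$, and so $\langle\lambda,\theta^\vee\rangle\le10$. The converse is clear.

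(ii) The integers $c_j=\langle\lambda,\beta_j^\vee\rangle$ satisfy $20\ge c_1\ge\dots\ge c_N\ge0$. Their sum is at least $N$, because it equals $\deg\lambda$ if $c_N=0$. The $\beta_j$ give commuting $\mathrm{SL}_2$-subgroups, so $\prod e_j^{c_j}\notin J$. This gives a monomial of degree $N$ outside $J$, which can be taken divisible by $e_1^2$ if $c_1\geq2$.

Let $\mathfrak n$ be the smallest block containing $e_1,\dots,e_N$. Then $J\cap S(\mathfrak n)$ is stable under the group $\mathrm{GL}_N\times\mathrm{GL}_N$ or $\mathrm{GL}_{2N}$ acting on $\mathfrak n$, and hence under singular substitutions as well. These carry $e_1\cdots e_N$ to every monomial of degree $N$ in the $e_j$. ∎

Let $z\mapsto z^t$ be transposition for the $X$-contravariant form on $W$. It induces a Chevalley anti-automorphism of $X$. It preserves $\mathfrak y$, since an $X$-invariant form on $W$ is unique up to a scalar, and it extends to an anti-automorphism of $U$. Call $u$ *skew* if $u^t=-u$. The first assertion of the next lemma is standard; compare [5].

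**Lemma 2.4.** *If $Y=\mathrm{Spin}(W)$, assume that $l_{\lfloor n/2\rfloor}=0$. Then $V\downarrow X$ is semisimple, and every skew $X$-invariant in $U$ lies in $J$.*

*Proof.* The twist of $V$ by $y\mapsto(y^t)^{-1}$ is $V^*$. This is standard for $\mathrm{SL}(W)$, and in the other cases $V$ is self-dual and stable under all automorphisms of $Y$. So $V$ has a non-degenerate form for which $u^t$ is the adjoint of $u$.

If $S$ is a simple $X$-submodule, then $V/S^\perp\cong S$. As $V$ is MF, $S\not\subset S^\perp$. Hence $V$ is an orthogonal sum of non-isomorphic simple modules, and every $X$-endomorphism is self-adjoint. ∎

**Lemma 2.5.** *Suppose that $Y=\mathrm{Spin}(W)$, $W=\Delta_X(\delta)$ and $l_{\lfloor n/2\rfloor}\ne0$. Then all weight multiplicities of $W$ are at most $2$.*

*Proof.* The largest multiplicity occurs at the minimal dominant weight, which is zero or minuscule. Since $W$ is orthogonal, its weights have integer height, and so this weight has a conjugate $\mu$ of height $0$. Suppose that $\dim W_\mu\ge3$.

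The grading of $W$ by height defines a parabolic subgroup of $Y$, whose unipotent radical contains a maximal unipotent subgroup of $X$. Its Levi factor contains $\mathrm{Spin}(W^0)$, where $W^0$ is the part of height $0$. This group acts non-trivially on the fixed points of the radical in $V$. So does its subgroup $\mathrm{Spin}(W_0)$ if $\mu=0$, or $\mathrm{SL}(W_\mu)$ if $\mu\neq0$. That subgroup centralises $T$. Hence $V$ has two independent maximal vectors for $X$ of the same weight, a contradiction. ∎

**Lemma 2.6.** *Suppose that $N<n/5$ and that $p$ divides no integer in $[n-2N,n+2N]$. Then $\Delta_Y(\eta)$ is irreducible whenever $\deg\eta\le N$.*

*Proof.* Note that $p>4N$. If $L_Y(\eta')$ is a composition factor, then $\deg\eta'\le N$. So $\eta$ and $\eta'$ differ only in the first $N$ coordinates and, for $\mathrm{SL}(W)$, the last $N$.

By the linkage principle, these coordinates of $\eta+\rho$ and $\eta'+\rho$ agree modulo $p$ up to order and, outside type $A$, up to sign. For $\mathrm{SL}(W)$ they lie in $[-N,N]\cup(-n+[-N,N])$, taking $\rho_i=-i$. Otherwise they lie in $n/2+[-N,N]$. By the hypothesis on $p$, they agree exactly, and $\eta'=\eta$. ∎

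## 3. An invariant of degree 11

Let $\mathfrak x=\operatorname{Lie}X$, except that in type $A$ we take $\mathfrak x=\mathfrak{gl}_{\ell+1}$. Then $\mathfrak x$ has a non-degenerate invariant symmetric form $(\,,)$. In type $A$ we extend the action on $W$ to $\mathfrak x$, adding a multiple of the trace if necessary so that the image lies in $\mathfrak y$. Products of elements of $\mathfrak x$ are taken in $\operatorname{End}W$.

For $z\in\mathfrak{gl}(W)$ define $m=m(z)$ and $g=g(z)$ in $\mathfrak x$ by
$$(m,y)=\operatorname{tr}(zy),\qquad(g,y)=\operatorname{tr}\big(z(m^2y+mym+ym^2)\big)\qquad(y\in\mathfrak x).$$
Let $\xi$ be the vector field $z\mapsto[m^3,z]$, and put
$$P=\operatorname{tr}(zm^3),\qquad Q=([m,g],[m,g]),\qquad F=\xi Q.$$
These are $X$-invariant polynomials of degrees $4$, $8$ and $11$. The same formulae define a polynomial $F_{\mathfrak a}$ for any module over any Lie algebra $\mathfrak a$ with a non-degenerate invariant symmetric form.

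**Lemma 3.1.** *The polynomial $F|_{\mathfrak y}$ is the degree $11$ symbol of an element of $J$.*

*Proof.* The gradient of $P$ is $m^3+g\in\mathfrak y$. Since $Q$ is $\mathfrak x$-invariant, the Poisson bracket $\{P,Q\}$ equals $\pm\xi Q$. The symmetrisations of $P$ and $Q$ are $X$-invariants in $U$, so their commutator lies in $J$ by Lemma 2.1. ∎

Let $\Psi=\Phi\cap\mathbb Q\Psi$ be a Levi subsystem, with Levi subgroup $L_\Psi$ and Levi subalgebra $\mathfrak l\subset\mathfrak x$. Write $W[\mu]$ for the sum of the weight spaces of $W$ with weights in $\mu+\mathbb Z\Psi$. We call a simple module for the derived group of $L_\Psi$ *good* if all roots of $\Psi$ have the same length and the module appears in Table 1.

**Table 1.** Good modules

| Type | $\Psi$ | Highest weight |
|---|---|---|
| (a) | $A_1$ | $c$, with $3\le c\le p-1$ |
| (b) | $A_1^3$ | $(1,1,1)$ |
| (c) | $A_1^2$ | $(2,2)$ |
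| (d) | $A_2$ | $(1,1)$ |

**Lemma 3.2.** (i) *The value $F(z)$ depends only on the projection of $z$ to $\mathfrak y$. It is also determined by the numbers $\operatorname{tr}(zu)$, for $u$ a product of between one and six elements of $\mathfrak x$.*

(ii) *Suppose that the $T$-weights of $z$ lie in a group $\Lambda$ with $\Phi\cap\Lambda=\Psi$. Then $F(z)=F_{\mathfrak l}(z)$. In particular, the components of $z$ with weights outside $\mathbb Z\Psi$ do not contribute.*

(iii) *Let $\Psi=\Psi_1\perp\Psi_2$. Let $N_1/N_2=W'\otimes M$ be an $L_\Psi$-composition factor of $W[\mu]$, where $W'$ is a good module for $\Psi_1$, and let $\mathfrak l_1$ be the semisimple algebra of $\Psi_1$. Suppose that $z$ has image in $N_1$, kills $N_2$ and the weight spaces outside $W[\mu]$, and induces $\bar z\in\mathfrak{sl}(W')\otimes\operatorname{End}M$. Then $F(z)=F_{\mathfrak l_1}(\operatorname{tr}_M\bar z)$.*

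*Proof.* (i) The operators $y$, $m^2y+mym+ym^2$ and $m^3$ lie in $\mathfrak y$. The polynomial $Q$ depends on the traces against products $u$ of at most three elements, and $\xi\operatorname{tr}(zu)=\operatorname{tr}(z[u,m^3])$.

(ii) On the space of such $z$ we have $m,g\in\mathfrak l$, by $T$-equivariance. So $Q=Q_{\mathfrak l}$ there, and $\xi$ is tangent to this space.

(iii) Write $\mathfrak l=\mathfrak l_1\perp\mathfrak c$. The ideal $\mathfrak c$ acts only on the factor $M$, so $m$ has zero component in $\mathfrak c$. The components of $m$ and $g$ in $\mathfrak l_1$ are those attached to $\operatorname{tr}_M\bar z$. The component of $g$ in $\mathfrak c$ disappears in $[m,g]$. Again $\xi$ is tangent to the space of such $z$, and the result follows. ∎

**Lemma 3.3.** *For a good module $W'$ there exist $v\in W'$ and $\varphi\in W'^*$ such that $\varphi(v)=0$ and $F_{\mathfrak l_1}(v\otimes\varphi)\ne0$.*

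*Proof.* Consider type (a). Rescaling the form, we may take $(e,f)=1$ and $(h,h)=2$. Then $Q=-2\big((m,m)(g,g)-9P^2\big)$. We have $\xi P=\pm\{P,P\}=0$. Also
$$(\xi m,y)=\operatorname{tr}(z[y,m^3])=(g,[y,m]),$$
so $\xi m=[m,g]$ and $\xi(m,m)=0$. Therefore
$$F=-2\,(m,m)\cdot\xi(g,g).$$
The quadric $\varphi(v)=0$ is irreducible, so it suffices to show that neither factor vanishes on it identically.

Take a basis $v_0,\dots,v_c$ with $hv_j=(c-2j)v_j$, $ev_j=v_{j-1}$ and $fv_j=(j+1)(c-j)v_{j+1}$. For $v=v_0+v_3$ and $\varphi=v_0^*-v_3^*$ we find $(m,m)=18$.

For the second factor, let $i=1$ if $c\ne4$ and $i=2$ if $c=4$. Take $v=v_{i-1}+v_{i+2}$ and $\varphi=v_i^*$. The scalars $a=i(c-i+1)$ and $b=c-2i-2$ are non-zero, and
$$m=ae,\qquad g=\tfrac32a^2b\,h,\qquad\xi m=-3a^2b\,m.$$
The operator $[e^2h+ehe+he^2,e^3]$ lowers indices by $5$, so its trace against $v\otimes\varphi$ is zero. Hence $(\xi g,h)=-6a^2b\,(g,h)$, and $\xi(g,g)=-54a^6b^3\ne0$.

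In types (b) and (c), let $\Gamma$ be the symmetric group permuting the factors. In type (d), let $\Gamma$ be generated by $y\mapsto-y^{\mathsf T}$. Then $\Gamma$ acts compatibly on $W'$ and $\mathfrak l_1$, preserving the form, and $\mathfrak a=\mathfrak l_1^\Gamma\cong\mathfrak{sl}_2$. The module $W'$ has an $\mathfrak a$-summand $L(3)$, $L(4)$ or $L(4)$ respectively, on which $\Gamma$ acts by scalars, and which has a complement stable under $\mathfrak a$ and $\Gamma$. An endomorphism $z$ of this summand, extended by zero, is fixed by $\Gamma$. So $m,g\in\mathfrak a$ and $F_{\mathfrak l_1}(z)=F_{\mathfrak a}(z)$. Now type (a) applies. ∎

## 4. The case where $(X,W)$ is not $(A_\ell,S^2E)$ or $(A_\ell,\wedge^2E)$

In this section these two pairs and their duals are excluded. We prove the following after two lemmas.

**Proposition 4.1.** *We have $\langle\lambda,\theta^\vee\rangle\le10$.*

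Say that $W$ has *adjoint type* if $\delta$ is a root, or if $\delta=2\omega_1$ in type $B$ or $D$. Call $(\Psi,\mu)$ a *good pair* if $W$ has a good $L_\Psi$-composition factor of highest weight $\mu$. A Weyl conjugate of $\delta$ which is dominant for $\Psi$ is always the highest weight of a composition factor. We regard $B_2$ as $C_2$.

**Lemma 4.2.** *If $W$ is not of adjoint type, there is a good pair with $\mu$ conjugate to $\delta$.*

*Proof.* Suppose $c(\delta)\ge3$. If some coefficient of $\delta$ is at least $3$, use that simple root. Otherwise build the highest coroot by adding simple coroots one at a time. The first value of $\langle\delta,\alpha^\vee\rangle$ exceeding $2$ is $3$ or $4$. Either way we obtain type (a).

Now let $c(\delta)\le2$. The bound $n>132$ excludes $F_4$ and $G_2$. If $\delta$ is minuscule, it is $\omega_i$ for $A_\ell$ with $3\le i\le\ell-2$, or a spin weight with $\ell\ge8$. The roots $\varepsilon_1-\varepsilon_2$, $\varepsilon_3-\varepsilon_4$, $\varepsilon_5-\varepsilon_6$ then give type (b).

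Suppose that $\Phi$ is simply laced and $\langle\delta,\alpha^\vee\rangle=2$. Consider the roots $\beta$ with $\langle\beta,\alpha^\vee\rangle=1$; they generate the root lattice. If one of them has $\langle\delta,\beta^\vee\rangle=1$, then $\beta$ and $\alpha-\beta$ give type (d). Otherwise all of them pair evenly with $\delta$, so $\delta=2\omega$ with $\omega$ minuscule. Since $W$ is not $S^2E$ or its dual in type $A$, two orthogonal roots pair to $1$ with $\omega$. These give type (c).

There remain $B_\ell$ and $C_\ell$ with $\delta=\varepsilon_1+\dots+\varepsilon_i$ and $i\ge3$. If $i<\ell$, then $\mu=(1,0,-1,1,\dots,1,0,\dots,0)$ gives type (d). If $i=\ell$, then $\ell\geq5$ and $\mu=(1,-1,1,-1,1,\dots,1)$ gives type (c). In both cases $\Psi$ consists of roots $\varepsilon_a-\varepsilon_b$. ∎

Call $\mu$ *separated* from $\Psi$ if $2j\mu\notin(\Phi\cup\{0\})+\mathbb Z\Psi$ for every integer $j\ne0$. Then $\Lambda=\mathbb Z\Psi+2\mathbb Z\mu$ satisfies $\Phi\cap\Lambda=\Psi$. Each of the following conditions implies separation.

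(S1) With long roots of norm $2$, the component of $\mu$ orthogonal to $\Psi$ has norm greater than $1/2$.

(S2) In type $B$, $C$ or $D$, the sum of some set of coordinates vanishes on $\Psi$ and exceeds $1$ on $\mu$.

**Lemma 4.3.** *Suppose that $W$ is not of adjoint type. If $W$ is orthogonal, there is a good pair with $\mu\notin\mathbb Q\Psi$. If $W$ is symplectic, there is a separated good pair.*

*Proof.* Let $W$ be orthogonal, and suppose that the pair of Lemma 4.2 has $\mu\in\mathbb Q\Psi$. In types (b), (c) and (d) this forces $n\le126$ or adjoint type. So $\delta=\frac c2\alpha$, where $\Psi=\{\pm\alpha\}$.

Choose a root $\beta\ne\alpha$ with $\langle\alpha,\beta^\vee\rangle\in\{1,2\}$ minimal. Then $\langle\delta,\beta^\vee\rangle$ is $c/2$ or $c$, and $\beta$ can replace $\alpha$ unless $\delta=2\alpha$ and $\langle\alpha,\beta^\vee\rangle=1$. In that case, since $W$ is not of adjoint type, we may take $\beta$ of the same length as $\alpha$. The weight $2\alpha-\beta$ is at the top of its $\alpha$-string, by comparison of norms. It gives type (a) with $c=3$.

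Next let $W$ be symplectic, with $X$ not of type $C$. Then either $X$ has type $A$, $B$ or $D$, with $\ell\ge5$ and all coordinates of all weights in $\frac12+\mathbb Z$, or $X=E_7$ and all weights have norm in $\frac32+2\mathbb Z$. We check (S1) for the pair of Lemma 4.2.

In type (a) for classical $X$, at least three coordinates are not involved in $\alpha$. In type (a) for $E_7$, the number $|\mu|^2-c^2/2$ is congruent to $1$ or $\frac32$ modulo $2$. If $c(\delta)=1$, then $|\delta|^2\ge\frac94$, while the projection to $\mathbb Q\Psi$ has norm $\frac32$. If $c(\delta)=2$, then $\delta$ is $\omega_1$ plus a spin weight in $D_\ell$ with $\ell\geq6$, or $\omega_2$ in $E_7$. Here $|\delta|^2\ge\frac72$, while the projection has norm $2$.

Finally let $X=C_\ell$ and $\delta=(\delta_1,\dots,\delta_\ell)$, with $\sum\delta_i$ odd. In each case below, (S2) holds.

- If $\delta_1-\delta_\ell\ge3$, apply the first paragraph of the proof of Lemma 4.2 inside $A_{\ell-1}$. In the remaining cases assume $\delta_1-\delta_\ell\le2$.
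- If $\delta_1\ge3$, some $\delta_i$ lies in $[3,p-1]$ and the other coordinates sum to at least $2$. Take $\alpha=2\varepsilon_i$.
- If $\delta_1=2$, then $\ell\ge3$ and some $\delta_i=1$. Use $\mu=(2,1,0,\dots)$ of type (d) if $\delta_\ell=0$, and $\mu=(2,-1,\dots)$ of type (a) otherwise.
- If $\delta=\omega_3$, then $\ell\ge6$. Use $\mu=(1,0,1,0,1,0,\dots)$ of type (b).
- If $\delta=\omega_i$ with $i\ge5$, use the pair of Lemma 4.2. Here $i=\ell$ implies $\ell\ge7$, since $n>132$. ∎

*Proof of Proposition 4.1.* By Lemmas 2.2, 2.3(i) and 3.1, it suffices to find a one-dimensional block on which $F\ne0$.

Take a good pair, as in Lemma 4.3 if $W$ is self-dual. Lemmas 3.2(iii) and 3.3 give $v\in W[\mu]$ and $\varphi\in W[\mu]^*$ with $\varphi(v)=0$ and $F(v\otimes\varphi)\ne0$. This settles $Y=\mathrm{SL}(W)$.

Otherwise write $\varphi=\langle w,\cdot\rangle$ with $w\in W[-\mu]$. If $W$ is orthogonal, then $v$ and $w$ span a totally singular plane, because $\mu\notin\mathbb Q\Psi$. By Lemma 3.2(i), $F(v\wedge w)\ne0$. If $W$ is symplectic, Lemma 3.2(i) and (ii) give $F((v+w)^2)=F(2vw)\ne0$.

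Now suppose that $W$ has adjoint type. Choose a Levi subsystem $\Psi=A_2$ whose roots are weights of $W$. They have multiplicity one, and $\dim W_0\ge4$ since $n>132$. So $W[0]$ is the orthogonal sum of a good module $W'$ of type (d) and a trivial module of dimension at least $2$.

Choose $v\in W'$ and $\varphi=\langle w,\cdot\rangle$, with $w\in W'$, as in Lemma 3.3. This settles $Y=\mathrm{SL}(W)$. For $\mathrm{Spin}(W)$, add to $v$ and $w$ mutually orthogonal vectors of the trivial module, chosen to make both sums singular. By Lemma 3.2 this does not change $F(v\wedge w)$. ∎

## 5. The case where $X=A_\ell$ and $W=S^2E$ or $\wedge^2E$

Here $Y=\mathrm{SL}(W)$ and $r=\dim E\ge16$. Let $x_{ab}$, with $a\le b$ or $a<b$ respectively, be the standard basis of $W$. The following completes the proof of Theorem 4(i).

**Proposition 5.1.** *Either $\langle\lambda,\theta^\vee\rangle\le10$, or $\lambda$ is a multiple of $\lambda_1$ or $\lambda_{n-1}$.*

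Write $e_{ij}$ for the matrix units of $\mathfrak y$. In $U$, put $e=e_{1n}$ and $D=e_{1n}e_{2,n-1}-e_{1,n-1}e_{2n}$.

**Lemma 5.2.** *We have $e^7D\in J$.*

*Proof.* For $v,v'\in W$ and $\varphi,\varphi'\in W^*$, put $m=m(v\otimes\varphi)$ and
$$C=\det\begin{pmatrix}\varphi'(mv)&\varphi'(m^2v)&\varphi'(m^3v)\\ \varphi(mv')&\varphi(m^2v')&\varphi(m^3v')\\ \varphi(mv)&\varphi(m^2v)&\varphi(m^3v)\end{pmatrix}.$$
This has degree $8$ in each of $v$ and $\varphi$. Polarising in both gives a $9$-linear form $\tilde C$ on $W\otimes W^*$, with $v'\otimes\varphi'$ in the last place. Put $H(z)=\tilde C(z,\dots,z)$. It is $X$-invariant, and it is skew because transposition interchanges the first two rows. By Lemma 2.4, its symmetrisation lies in $J$.

The determinant vanishes if $v'=v$ or $\varphi'=\varphi$. Hence $H$ vanishes on matrices of rank one. Polarising the same two identities shows that the coefficient of $s$ in $H(v\otimes\varphi+s\,v'\otimes\varphi')$ is $\big(1+8(-\frac18)^2\big)C=\frac98C$.

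Let $u_i=x_{ii}$ or $x_{2i-1,2i}$ respectively. Take $v=u_1+\dots+u_4$ and $\varphi=u_1^*-u_2^*+2u_3^*-2u_4^*$. Then $m$ is diagonal, with eigenvalues on $u_1,\dots,u_4$ equal to a non-zero multiple of $1,-1,2,-2$. Thus $\varphi(v)=0\ne\varphi(mv)$. Moreover, the vectors $m^jv$ for $0\le j\le3$ are independent, as are the $\varphi m^j$.

Choose $\varphi'$ and $v'$ with $\varphi'(m^jv)=\delta_{j2}$ and $\varphi(m^jv')=\delta_{j3}$ for $0\le j\le3$. Adding multiples of $u_5$ and $u_5^*$, we also arrange $\varphi'(v')=0$. Then $C\ne0$, and $\langle v,v'\rangle\otimes\langle\varphi,\varphi'\rangle$ is a block. On it, the component of $H$ of the same weight as $e^7D$ is non-zero and vanishes in rank one. So it is a non-zero multiple of $e^7D$, and Lemma 2.2 applies. ∎

**Lemma 5.3.** *Either $e^{11}\in J$ or $D\in J$.*

*Proof.* For $y\in\mathfrak y$ we have $(\operatorname{ad}e)^2y\in ke$, so $e^{j+1}y\in Ue^j$. Hence $e^ju\in J$ implies $e^{j+1}[y,u]\in J$.

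Let $M\subset U$ be the $Y$-module generated by the maximal vector $D$. Its $\theta^\vee$-weights lie in $[-2,2]$. Its $2$-weight space $M_2$ is spanned by conjugates of $D$ under the centraliser of $\theta^\vee$, which normalises $ke$. So $e^7M_2\subset J$. All of $M$ is obtained from $M_2$ by at most four commutators with elements of $\mathfrak y$. Therefore $e^{11}MV=0$. But $MV$ is a $Y$-submodule, so it is $0$ or $V$. ∎

For a vector space $Z$, let $R(Z)=\bigoplus R_d(Z)$ be the quotient of $S(Z)$ by the $p$-th powers of the elements of $Z$. For $0\le b<p$, the $\mathrm{SL}(Z)$-module $R_{i(p-1)+b}(Z)$ is irreducible of highest weight $(p-1-b)\lambda_i+b\lambda_{i+1}$; see [18, 1.14]. The modules $R_d(Z)$ and $R_{(p-1)\dim Z-d}(Z)$ are dual.

**Lemma 5.4.** *If $D\in J$, then $V\cong R_d(W)$ for some $d$.*

*Proof.* Take any four indices in increasing order, and call them $1,2,3,4$. The element $e_{31}e_{42}-e_{32}e_{41}$ kills a highest weight vector. Applying $e_{14}e_{23}$ and $e_{13}e_{24}$ gives the following equations in $k$:
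$$(l_2-l_3)(l_1-l_4+1)=0,\qquad(l_1-l_3)(l_2-l_4)+(l_2-l_3)=0.$$
Write $\lambda=\sum a_i\lambda_i$, and suppose $a_s\ne0$ with $2\le s\le n-2$. The first equation shows that $a_i=0$ for $|i-s|>1$ and that $a_{s-1}+a_s+a_{s+1}\equiv-1 \pmod p$. The second then gives $a_{s-1}a_{s+1}=0$. If there is no such $s$, the second equation gives $a_1a_{n-1}=0$. In each case $\lambda$ has the required form. ∎

**Lemma 5.5.** *Let $Z$ be a non-degenerate orthogonal space. Then $R_d(Z)$ is not MF for $\mathrm{SO}(Z)$ in the following cases.*

(i) *$\dim Z=3$ and $\frac12(p-1)<d<\frac52(p-1)$.*

(ii) *$\dim Z=6$ and $p-1\le d\le5(p-1)$.*

*Proof.* Part (i) is the case $A_2$ of [17, Theorem 1]: for $p>3$, a restricted irreducible module having a weight at least $p$ for the principal $A_1$ is not MF.

For (ii) we may assume $d\le3(p-1)$, by duality. In a hyperbolic basis put $q=\sum x_iy_i$ and $\partial=\sum\partial_{x_i}\partial_{y_i}$. Write $d=s+2j$, with $s\in\{p-3,p-4\}$ if $d\le3p-5$, and $s\in\{2p-3,2p-4\}$ otherwise. Let $u\ne0$ be a monomial of degree $s$ in $x_1,x_2,x_3$. Since $j<p$ and $s+j\le3(p-1)$, we have $q^ju\ne0$. On the other hand,
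$$\partial^jq^ju=j!\,(s+3)(s+4)\cdots(s+j+2)\,u=0.$$
The operator $\partial^j$ sends any single monomial occurring in $q^ju$ to a non-zero multiple of $u$. So $q^ju$ lies in both the image and the kernel of the equivariant endomorphism $q^j\partial^j$. By Lemma 2.1, $R_d(Z)$ is not MF. ∎

*Proof of Proposition 5.1.* By Lemmas 5.3 and 5.4 and duality, we need only exclude $V=R_d(W)$ with $p\le d\le n(p-1)/2$.

By Lemma 2.4, $V\downarrow X$ is semisimple. So the fixed points of the unipotent radical of a parabolic subgroup of $X$ form an MF module for the Levi factor [8, II.2.11].

Put $w=1$ for $S^2E$ and $w=3$ for $\wedge^2E$. For $1\le j\le r-w$, let $Z_j$ be the span of the $x_{ab}$ with $j\le a,b\le j+w$. Take the standard parabolic subgroup with derived Levi factor $\mathrm{SL}_{w+1}$ on these indices; it acts on $Z_j$ as $\mathrm{SO}_3$ or $\mathrm{SO}_6$.

Let $I$ consist of all $x_{ab}$ with $a<j$ and $b\le j+w$, together with a lexicographic initial segment of those with $a<j$ and $b>j+w$. The span of $I$ is stable under the parabolic subgroup, and the radical acts trivially on $Z_j$ modulo this span. Hence $\big(\prod_{x\in I}x^{p-1}\big)R_{d'}(Z_j)$ is a Levi submodule fixed by the radical. So $R_{d'}(Z_j)$ is MF whenever $d=|I|(p-1)+d'$.

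For $\wedge^2E$, the smallest $I$ for $j+1$ contains only four variables outside the largest $I$ for $j$. So the values of $|I|$ run from $0$ to $n-6$ in steps of at most $4$. This contradicts Lemma 5.5(ii).

For $S^2E$, the smallest $I$ for $j+1$ contains three variables outside the largest $I$ for $j$, and omits $(j-1)(r-j-2)$ of those inside it. So $|I|$ takes the value $0$ and all values from $3$ to $n-6$. By Lemma 5.5(i), we are left with $d=2(p-1)+s$, where $\frac12(p-1)\le s\le\frac32(p-1)$.

Choose $b$ equal to $\min(s,p-1)$ or one less, so that $3b\not\equiv s \pmod p$. Then $3b>s$. The vector
$$u=(x_{11}x_{12})^{p-1}x_{13}^{s-b}\cdot x_{22}^b$$
is maximal for $X$, and its weight pairs with $\alpha_2^\vee$ to give $p-1-s+3b\not\equiv-1 \pmod p$. It generates a simple module, so $f^{p-1}u=0$, where $f=e_{-\alpha_2}$.

However, $f^i$ is non-zero on the first factor of $u$ for $i\le p-1-s+b$, and on the second for $i\le\min(2b,p-1)$. These bounds sum to at least $p-1$. The two factors lie in subalgebras generated by disjoint $f$-stable sets of variables. So the Leibniz rule gives $f^{p-1}u\ne0$, a contradiction. ∎

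## 6. Bounding the degree of $\lambda$

### 6.1. The case where $\delta$ is large

*Proof of Theorem 4(ii).* By Proposition 4.1 and Lemma 2.3(ii), it suffices to show that $e_1\cdots e_{11}\in J$.

We will find vectors $u_1,\dots,u_{11}$ and covectors $\varphi_1,\dots,\varphi_{11}$ spanning a block. If $Y\ne\mathrm{SL}(W)$, this means that $A$ is spanned by the $u_i$ and the vectors $w_i$ representing the $\varphi_i$. On this block $F$ will depend only on the coordinates $y_i$ of the $u_i\otimes\varphi_i$, and will involve $y_1\cdots y_{11}$. Lemmas 2.2 and 3.1 then finish the proof.

*Case 1: $c=\langle\delta,\alpha^\vee\rangle\ge300$ for a simple root $\alpha$.* Take $\Psi=\{\pm\alpha\}$, so that $W[\delta]=L(c)$, with basis $v_j$ as in Lemma 3.3. For $1\le i\le11$, let $Z_i$ be the span of $v_{13i-13},\dots,v_{13i-7}$. For $z\in\mathfrak{sl}(L(c))$, let $\pi(z)$ be the functional $u\mapsto\operatorname{tr}(zu)$ on $U_{\le6}(\mathfrak{sl}_2)$.

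A weight vector of $U_{\le6}(\mathfrak{sl}_2)$ acts as $e^jq(h)$ or $f^jq(h)$, with $\deg q\le6-j$. So an element whose compression to the $7$-dimensional space $Z_i$ is scalar acts as a scalar on $L(c)$. Dually, $\pi(\mathfrak{sl}(Z_i))$ is the whole image of $\pi$.

By Lemmas 3.2 and 3.3, $F$ is a non-zero form of degree $11<p$ on that image. Nilpotent maps of rank one span $\mathfrak{sl}(Z_i)$. So we can choose such maps $u_i\otimes\varphi_i\in\mathfrak{sl}(Z_i)$ on which the polarisation of $F$ is non-zero.

The terms $u_i\otimes\varphi_j$ with $i\ne j$ are killed by $\pi$. For $Y\neq\mathrm{SL}(W)$, the terms $u_iu_j$ and $w_iw_j$ have weights $\gamma$ with $|\langle\gamma,\alpha^\vee\rangle|\ge56$. Such weights are not sums of at most six roots, so these terms do not contribute, by Lemma 3.2(i).

*Case 2: $\ell\ge24$ and $\deg\delta\ge4$.* We claim that $W$ has a composition factor $W'\otimes M$ for some $\Psi=\Psi_1\perp A_{10}$, with $W'$ good and $M$ non-trivial. We also require its highest weight $\mu$ to be separated from $\Psi$ if $W$ is self-dual.

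Granting this, take $v,\varphi$ as in Lemma 3.3, and eleven members $b_i$ of a basis of $M$. Lift $v\otimes b_i$ and $\varphi\otimes b_i^*$ to $u_i$ and $\varphi_i$. By Lemma 3.2, $F$ restricts on the block to a non-zero multiple of $(\sum y_i)^{11}$, as required.

To prove the claim, suppose first that $\delta$ is a partition with at most seven parts, allowing duality in type $A$. Weights of $W$ with coordinate sum $\deg\delta$ have non-negative coordinates. By Premet's theorem, one of them has sum $3$ on the first six coordinates and sum $1$ on the next eleven. So for $A_5\times A_{10}$ there is a composition factor $L(\delta')\otimes k^{11}$, where $\delta'$ is $(3)$, $(2,1)$ or $(1^3)$. These lead to types (a), (d) and (b). In types $B,C,D$, condition (S2) holds. In type $A$, $W$ is not self-dual.

Otherwise start with the pair $(\Psi_1,\mu)$ of Lemma 4.2, which involves at most six coordinates. In types $B,C,D$, at least two further coordinates are non-zero. Choose eleven further coordinates, including these two, and choose their signs so that they are not all equal and have sum greater than $1$. Then (S2) holds.

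In type $A$, suppose that the further coordinates are not all equal, and choose eleven of them which are not all equal. If $\mu\in\mathbb Q\Psi$, then the unused coordinates are zero, and exchanging one of them with a non-zero chosen coordinate gives $\mu\notin\mathbb Q\Psi$. For self-dual $W$ this implies separation. Indeed, if the coordinates lie in $\frac12+\mathbb Z$, then (S1) holds. If they are integers, then $2j\mu$ has even coordinate sum on each component of $\Psi$ and on each unused coordinate, which is false for a root outside $\Psi$.

Finally, suppose that the further coordinates are all equal, and normalise them to be zero. Then $\delta$ has coordinates of both signs and is not a root. So the pair has type (a), and $\delta=a\omega_1+b\omega_\ell$, say with $a\ge b\ge1$. If $a\ge3$, take $\Psi_1=\{\pm\alpha_1\}$ and apply the previous paragraph. If $a=b=2$, use the weight $(2,-1,-1,0,\dots,0)$, with $\Psi_1=\{\pm\alpha_1\}$ and $A_{10}$ on the next eleven coordinates. This weight is separated by the same parity argument. ∎

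### 6.2. The case where $\deg\delta\le3$

**Proposition 6.1.** *There is an absolute constant $N$ with the following property. If hypothesis* (b) *holds with $n_0,c_0$ large enough, then either $\deg\lambda<N$, or $Y=\mathrm{SL}(W)$ and $\lambda$ is one of $a\lambda_1$, $a\lambda_{n-1}$, $\lambda_i$.*

*Proof.* If $\ell$ is bounded and all coefficients of $\delta$ are less than $300$, then $n$ is bounded. So by Theorem 4 we may assume that $X$ is classical of large rank, $\deg\delta\in\{2,3\}$, and $e_\theta^{11}\in J$. All degrees below are bounded by absolute constants, and we take $n_0$ and $c_0$ large compared with them. Note that $p>2c_0$.

For a block of generic or alternating matrices, $S(\mathfrak n)$ is a sum of irreducible modules $S_\mu$ for the Levi factor, indexed by partitions. The component $S_{(j)}$ contains $e_\theta^j$, and $S_{(1^j)}$ is spanned by the minors or Pfaffians of degree $j$. The ideal generated by $S_\mu$ contains $S_\nu$ for every $\nu\supset\mu$ [3, 1]. These characteristic zero facts persist, for bounded size and degree, when $p$ is large.

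Hence if $S_{(1^j)}\subset J$, then $J$ contains all of $S^{10j+1}(\mathfrak n)$. If $Y=\mathrm{SL}(W)$ and $S_{(2,1^{j-2})}\subset J$, then $J$ contains all components of that degree except possibly the column. It then contains all monomials of that degree divisible by $e_1^2$. By Lemma 2.3(ii), the first inclusion bounds $\deg\lambda$, and the second bounds it unless $\langle\lambda,\theta^\vee\rangle\le1$.

*Case 1: $Y=\mathrm{SL}(W)$.* Write $[\mu;\mu']$ for the irreducible module of mixed tensors attached to two partitions, and $\mathbb S_\nu$ for a Schur functor. By Lemma 2.6, $S_\mu$ generates an irreducible $Y$-submodule $M_\mu\cong[\mu;\mu]$ of $U$. It is stable under transposition, and it embeds in $\operatorname{End}(\mathbb S_\nu W)$ when $\mu\subset\nu$. By Lemma 2.4, if $M_\mu$ contains a non-zero skew $X$-invariant, then $M_\mu\subset J$.

Lemma 2.6 also shows that the characteristic zero formula [10]
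$$\mathbb S_\nu W\otimes\mathbb S_{\nu'}W^*=\bigoplus_\gamma\,[\nu/\gamma;\nu'/\gamma]\tag{1}$$
remains valid. Since $W$ is a tilting $X$-module, the spaces of $X$-homomorphisms between these Schur modules are the reductions of those over $K$. In particular, the skew part of $\operatorname{End}_X(\mathbb S_\nu W)$ has dimension $\sum\binom a2$, summed over the multiplicities $a$ of the $X_K$-constituents.

By (1), $\operatorname{End}(\wedge^dW)=\bigoplus_{j\le d}M_{(1^j)}$. So we are done if $\wedge^dW$ fails to be MF over $K$ for a bounded $d$.

If $\deg\delta=3$ we may take $d=6$. In type $A$ this is part of [12, Theorem 1], and in the other types it follows by passing to the top level for the Levi factor $\mathrm{GL}_\ell$.

If $\deg\delta=2$ and $W$ is self-dual, then $W$ is a space of traceless matrices. Let $\tau_j$ be the alternation of $\operatorname{tr}(w_1\cdots w_j)$. In large rank, the invariants in $\wedge W^*$ over $K$ contain an exterior algebra on $\tau_3,\tau_7,\tau_{11},\tau_{15}$ if $W$ is the adjoint module, and on $\tau_5,\tau_9,\tau_{13},\tau_{17}$ otherwise [4]. So we may take $d=18$ or $22$.

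There remain $S^2E$ and $\wedge^2E$ in type $A$. Put $B=\mathbb S_{(2,1^{d-2})}W$. By (1),
$$\operatorname{End}B=\bigoplus_{j=2}^dM_{(2,1^{j-2})}\oplus B',$$
where $B'$ is stable under transposition and embeds in $k\oplus\operatorname{Hom}(\wedge^dW,B)\oplus\operatorname{Hom}(B,\wedge^dW)$.

Over $K$, the module $\wedge^dW$ is MF, with constituents indexed by the strict partitions $\pi$ of $d$ [7]. Their Frobenius symbols are $(\pi\mid\pi-1)$ or $(\pi-1\mid\pi)$. Let $a_\pi$ be the multiplicity of the constituent $\pi$ in $B$ over $K$. Then $\dim B'^X\le1+2\sum a_\pi$.

By Pieri's rule, $a_\pi+1$ is at least the number of maximal runs of consecutive parts of $\pi$. So $a_\pi\ge6$ with at most $(d+1)^{12}$ exceptions, whereas the number of strict partitions grows faster than any polynomial. The number $\binom a2-2a$ is always at least $-3$, and is at least $3$ for $a\ge6$. Hence for some absolute $d$ we have $\sum\binom{a_\pi}2>1+2\sum a_\pi$. Some $M_{(2,1^{j-2})}$ therefore contains a non-zero skew invariant, as required.

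*Case 2: $Y\ne\mathrm{SL}(W)$.* The module $W$ has a weight of multiplicity greater than $2$, so Lemma 2.4 applies, by Lemma 2.5. On $\mathfrak y$ we have $z^t=-\sigma z\sigma^{-1}$. Here $\sigma$ is $w\mapsto-w^{\mathsf T}$ if $W=\mathfrak{sl}(E)$, and is induced by an isometry of $E$ otherwise.

Let $\Theta$ be a $2a$-linear form on $W$, invariant under $X$ and $\sigma$, with $a$ odd. Then $H(z)=\Theta(z\otimes\dots\otimes z)$ is a skew invariant on $\mathfrak y\subset W\otimes W$. So its symmetrisation lies in $J$.

If $\deg\delta=2$, then $W$ is orthogonal. Take $\Theta=\tau_3\wedge\tau_7$ or $\tau_5\wedge\tau_9$. This is non-zero for large $p$, as one sees by restricting to matrices of a fixed size. Then $H$ lies in the irreducible submodule $\wedge^{2a}W$ of $S^a(\mathfrak y)$, which contains the Pfaffians. So $S_{(1^a)}\subset J$.

If $\deg\delta=3$, then $X$ has type $B$, $C$ or $D$, and $W$ is a summand of $E^{\otimes3}$. Fix a simple cubic graph on $2a$ vertices, with $a$ odd, which has no non-trivial automorphism; such graphs exist by [2]. Let $\Theta$ be contraction along its edges.

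Orient and number the edges. Attach to the vertex $s$ the weight $\mu_s=\sum\pm\varepsilon_i$, summed over the edges $i$ at $s$, with signs given by the orientation. Choose $w_s\in W_{\mu_s}$ involving the monomial whose factors are ordered as in the contraction. The $w_s$ span a totally singular space. For a permutation $\pi$, the value $\Theta(w_{\pi(1)},\dots,w_{\pi(2a)})$ can be non-zero only if $\pi$ is a graph automorphism, and it is non-zero for $\pi=1$.

On the corresponding block, a weight component of $H$ is therefore a non-zero multiple of $e_1\cdots e_a$. Lemmas 2.2 and 2.3(ii) give $\deg\lambda<a$. ∎

## 7. Proof of Theorem 1 and its corollaries

Under (a), Premet's theorem shows that $W$ has a weight at every height from the lowest to the highest. So $\langle\delta,2\rho^\vee\rangle<n<p$. In particular $p$ exceeds the Coxeter number $h_X$ of $X$, and $\Delta_X(\delta)$ is irreducible by [17, Lemma 2.2].

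*Proof of Theorem 1.* The modules $\Delta_Y(\lambda)\downarrow X$ and $\bigoplus\Delta_X(\nu_j)$ have the same character. If the latter is MF, then so is $V\downarrow X$, and the $\nu_j$ are distinct. For the first two assertions it remains to show that $\Delta_Y(\lambda)$ is irreducible whenever $V\downarrow X$ is MF.

This is clear for the restricted weights $a\lambda_1$, $a\lambda_{n-1}$ and $\lambda_i$ of $\mathrm{SL}(W)$. For the other weights, under (b), it follows from Proposition 6.1 and Lemma 2.6. Under (a), Theorem 4(i) gives
$$\langle\lambda+\rho,\beta^\vee\rangle\le20+(n-1)<p\tag{2}$$
for all roots $\beta$ of $Y$. So $\lambda$ lies in the lowest alcove.

For the last assertion, assume (a) and that $V\downarrow X$ is MF. It suffices to show that $V\downarrow X$ is tilting, because an indecomposable MF tilting module is an irreducible Weyl module.

Now $V$ is tilting for $Y$. So it is a summand of a tensor product of exterior powers of $W$ and of spin modules. Spin modules are needed only if $Y=\mathrm{Spin}(W)$ and $l_{\lfloor n/2\rfloor}\ne0$. Since $p>n$, the exterior powers are summands of tensor powers of $W$, and so are tilting for $X$.

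Suppose that spin modules are needed. By Lemma 2.5, all weight multiplicities of $W$ are at most $2$. Over $K$, products of weight vectors in the coordinate ring of the base affine space of $X_K$ show the following: if two irreducible modules each have a multiple weight, then their Cartan product has a weight of multiplicity at least $3$.

The non-trivial modules with no multiple weight are listed in [7, Theorem 4.6.3]. They are the minuscule modules, the symmetric powers of $E$ and $E^*$ in type $A$, $\omega_1$ for $B_\ell$ and $G_2$, and $\omega_3$ for $C_3$. So the self-dual weight $\delta$ is a sum of at most three fundamental weights from this list, or of one fundamental weight and at most one from the list. In all cases $c(\delta)\le6$.

For a root $\alpha$, the mean of $|\langle\mu,\alpha^\vee\rangle|$ over the weights of $W$ is thus at most $\frac72$. So every $T$-weight $\nu$ of a spin module satisfies $\langle\nu,\alpha^\vee\rangle\le7n/8$. Also $h_X\le n/8+21$. This is clear if $h_X\le37$, and otherwise $X$ is classical and $n\ge8h_X$. Hence all $X$-composition factors of the spin modules lie in the lowest alcove, and these modules are tilting for $X$. ∎

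*Proof of Corollary 2.* By Theorem 1, we must decide for which pairs in [12, 13] all $\Delta_X(\nu_j)$ are irreducible. For $n>132$, the tables there show that one of the following holds, up to duals:

- $\deg\lambda\le2$;
- $c(\delta)\deg\lambda\le20$;
- $\delta\in\{2\omega_1,\omega_2\}$ and $\lambda=\lambda_i$ or $a\lambda_1$.

Leave aside $a\lambda_1$ in the last case. Then $c(\nu_j)$ is at most $2c(\delta)$, $20$ or $\ell+2$ respectively. Since $n>\ell\,c(\delta)$ and $n\geq\binom{\ell+1}2$, every $\nu_j$ lies in the lowest alcove.

The constituents of $S^a(S^2E)$ are polynomial of degree $2a\le2p-2$, and they include $S^{2a}E$. So their Weyl modules are all irreducible exactly when $2a<p$.

The constituents of $S^a(\wedge^2E)$ have highest weights $\nu=(\mu_1,\mu_1,\dots,\mu_t,\mu_t)$, where $\mu$ is a partition of $a$ with $t\le r/2$ parts and $r=\ell+1$. The largest hook length of $\nu$ is at most $a+t$, with equality only if $\mu$ is a hook. If this length is less than $p$, then $\nu$ is a $p$-core and $\Delta_X(\nu)$ is irreducible.

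Suppose that $\mu$ is a hook and $a+t=p$. In Jantzen's sum formula, the non-zero terms come exactly from the roots $\varepsilon_1-\varepsilon_j$ with $2t+2\le j\le r$, and they are distinct Weyl characters up to sign. So $\Delta_X(\nu)$ is irreducible if and only if $t=\lfloor r/2\rfloor$. This gives the condition $a\le p-\lfloor r/2\rfloor$. ∎

*Proof of Corollary 3.* One implication is clear. For the other, by Steinberg's tensor product theorem, it suffices to show that if $\lambda$ is restricted and $V\downarrow X$ is MF, then all $\nu_j$ are restricted. For $\ell=1$ this is in [17]. For the exceptional weights of Theorem 4(i), it follows from Corollary 2. So we may assume that $\ell\geq2$ and (2) holds, whence $p\nmid\dim V$.

By Theorem 1, $V\downarrow X=\bigoplus\Delta_X(\nu_j)$, with all summands irreducible. Fix a simple root $\alpha$, and let $V'$ be the sum of the summands with $\langle\nu_j,\alpha^\vee\rangle\ge p$. For these, the $\mathrm{SL}_2$ Weyl module of that highest weight is irreducible. So $\langle\nu_j,\alpha^\vee\rangle\equiv-1\pmod p$, and this number is at least $2p-1$.

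If $L_X(\nu_i)$ is a quotient of $\mathfrak y\otimes L_X(\nu_j)$, then $\nu_i-\nu_j$ is a weight of $\mathfrak y$. Hence $|\langle\nu_i-\nu_j,\alpha^\vee\rangle|\le2c(\delta)\le\langle\delta,2\rho^\vee\rangle<p$. It follows that $V'$ is $\mathfrak y$-stable, so it is $0$ or $V$. By Weyl's formula $p$ divides $\dim V'$. Therefore $V'=0$. ∎

**Remark 7.1.** Let $X=\mathrm{SL}(E)$ with $\dim E=2s\ge6$, and let $W=\wedge^2E$. Take $a\ge4$ such that $p=n+a-1$ is prime, and put $\lambda=a\lambda_1+\lambda_{n-1}$.

By Pieri's rule, the constituent of $S^{a-1}W$ attached to a partition $\kappa$ of $a-1$ occurs in $S^aW\otimes W^*$ once for each way of adding a box to $\kappa$ within $s$ rows. All other constituents occur once. All these highest weights lie in the lowest alcove for $X$.

Over $K$ we have $\Delta_K(\lambda)=S^aW\otimes W^*-S^{a-1}W$, and $\kappa=(a-2,1)$ gives multiplicity $2$. Over $k$, the composite of the natural maps
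$$S^{a-1}W\hookrightarrow S^aW\otimes W^*\twoheadrightarrow S^{a-1}W$$
is $n+a-1=0$. So $L_Y(\lambda)$ is a subquotient of a module with character $S^aW\otimes W^*-2S^{a-1}W$. This is MF if $s=3$ or $a\le6$, since then at most three boxes can be added to $\kappa$.

Taking $s=3$ gives MF triples for every $p\ge19$ with $\langle\lambda,\theta^\vee\rangle=p-13$. Thus Theorems 1 and 4 need a lower bound on $n$. Taking $s=12$ and $a=6$ gives $(n,p)=(276,281)$. Thus the congruence condition in (b) cannot be dropped, and $20$ cannot be replaced by $4$ in (a).
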